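\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\jb}[1]{\langle #1\rangle}
\renewcommand*{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{zoomlemma}{Zooming-out lemma}

\title{Measurable Steinhaus sets for arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measurable set $E\subset\R^d$ is called a Steinhaus set for a lattice
$\Gamma$ if almost every congruent copy of $\Gamma$ meets $E$ in exactly one
point. We show that for $d\geq 3$ no lattice, and more generally no periodic
set, has a Steinhaus set. This settles the measurable Steinhaus problem in all
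dimensions above two, and removes the arithmetic hypotheses from the
non-existence theorems of Kolountzakis--Wolff, Mauldin--Yingst and
Chan--Mauldin. For $d\geq 5$ we also bound from below the variance of the
number of lattice points in a randomly placed measurable set.
\end{abstract}

\section{Introduction}
In the 1950s Steinhaus asked whether some subset of the plane meets every
congruent copy of $\Z^2$ in exactly one point. Jackson and Mauldin \cite{JM}
constructed such a set using the axiom of choice. Their construction does not
produce a measurable set, and the measurable problem has a history of its own.
For a non-empty locally finite set $P\subset\R^d$, we call a Lebesgue
measurable set $E$ a \emph{Steinhaus set for $P$} if
\begin{equation}\label{eq:steinhaus}
\#\bigl(E\cap(x+\rho P)\bigr)=1\qquad
\text{for almost every }(x,\rho)\in\R^d\times SO(d).
\end{equation}

Croft \cite{Croft} and Beck \cite{Beck} proved that a Steinhaus set for $\Z^2$
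cannot be bounded, and Kolountzakis and Wolff \cite{KW} proved that its moments
of order greater than $46/27$ are infinite. In the same paper they showed that
$\Z^d$ has no Steinhaus set when $d\geq 3$. Kolountzakis and Papadimitrakis
\cite{KP} found a short proof of the latter result, based on the values of
integral quadratic forms. They later ruled out Steinhaus sets for finite sets of
at least two points, and for $\Z\times\{0\}$ in the plane \cite{KP2}.

Lattices other than $\Z^d$ were taken up by Mauldin and Yingst \cite{MY}. They
extended the argument of \cite{KP} to some further lattices, among them the
tetrahedral lattice in $\R^3$, and showed that it cannot work for all lattices.
Chan and Mauldin \cite{CM} then proved that for $d\geq 3$ there is no Steinhaus
set for any lattice that is similar to an integral one. These proofs rely on
exact arithmetic relations between lengths of lattice vectors, and the problem
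for a general lattice was left open.

In this paper we solve it. Call a set \emph{periodic} if it is a non-empty
finite union of translates of one lattice of full rank.

\begin{theorem}\label{thm:main}
Suppose $d\geq 3$. Then no periodic subset of $\R^d$ has a Steinhaus set. In
particular, no lattice in $\R^d$ has one.
\end{theorem}

From dimension five on we prove a quantitative statement. By a \emph{random
copy} of a lattice $\Gamma$ we mean $x+\rho\Gamma$, where $\rho$ is uniform in
$SO(d)$ and $x$ is uniform in $\R^d/\rho\Gamma$.

\begin{theorem}\label{thm:variance}
Suppose $d\geq 5$ and let $\Gamma\subset\R^d$ be a lattice of covolume $1$.
There is $c(\Gamma)>0$ such that for every set $E$ of finite measure $\abs{E}$,
the number of points of $E$ in a random copy of $\Gamma$ has variance at least
$c(\Gamma)\min(\abs{E},1)$.
\end{theorem}

Thus for $d\geq5$ the equation \eqref{eq:steinhaus} for a lattice remains
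unsolvable when $1$ is replaced by any positive integer. We also obtain a
theorem on excluded distances. Blichfeldt's principle gives it with $1$ in place
of $1-c(\Gamma)$.

\begin{corollary}\label{cor:gap}
Let $\Gamma$ be as in theorem~\ref{thm:variance}. Every measurable set of
measure greater than $1-c(\Gamma)$ contains two points whose distance is the
length of a non-zero vector of $\Gamma$.
\end{corollary}

Our method comes from Bukh's work on sets with excluded distances \cite{Bukh},
which builds on an argument of Bourgain \cite{Bourgain}. Bukh's zooming-out
lemma says that, because the Fourier transform of a sphere decays, blurring a
set at a small scale hardly changes the count of pairs at a given distance. A
Steinhaus set excludes infinitely many distances, and we need to blur it against
all the lattice distances of size about $R$ at once. We show that, whatever the
lattice, details much finer than $1/R$ may be ignored. The arithmetic input is a
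bound on theta series taken in essence from G\"otze's work on lattice points in
ellipsoids \cite{Gotze}. We prove it in the form that we need.

\section{The bounded case and the main idea}\label{sec:idea}
We first dispose of bounded sets. This is easy, and it shows what has to be done
in general.

We use the same letter for a set and its characteristic function. Let
$\sigma_s$ be the uniform probability measure on the sphere of radius $s$ about
the origin, with $\sigma_0=\delta_0$. Translating $P$ does not affect
\eqref{eq:steinhaus}, so we always assume that $0\in P$. Put
\[
K=\sum_{p\in P}\sigma_{\abs{p}},\qquad K'=K-\delta_0 .
\]
Averaging \eqref{eq:steinhaus} over $\rho$ gives
\begin{equation}\label{eq:tile}
E+K'*E=1\qquad\text{almost everywhere.}
\end{equation}

Suppose $0<\abs{E}<\infty$, and let $B_0$ be the open ball of radius $1/4$ about
the origin. The function $x\mapsto\abs{E\cap(x+B_0)}$ is continuous, is positive
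somewhere, and tends to $0$ at infinity. So after translating $E$ we have
\begin{equation}\label{eq:origin}
0<\abs{E\cap B_0}<\abs{B_0}.
\end{equation}
Such a set has some boundary in $B_0$, in the following standard sense.

\begin{lemma}\label{lem:boundary}
If \eqref{eq:origin} holds, then $\int_{B_0}\abs{E(z+t)-E(z)}^2\,dz$ is not
$o(\abs{t})$ as $t\to0$.
\end{lemma}
\begin{proof}
Suppose it is. The integrand takes only the values $0$ and $1$, so the square
may be dropped. For every $\zeta\in C_c^\infty(B_0)$ we then have
\[
\int E(z)\bigl(\zeta(z-t)-\zeta(z)\bigr)\,dz
=\int\bigl(E(z+t)-E(z)\bigr)\zeta(z)\,dz=o(\abs t).
\]
Hence $\int E\,\nabla\zeta=0$, and $E$ is almost everywhere constant on $B_0$.
This contradicts \eqref{eq:origin}.
\end{proof}

If $E$ is bounded, then only finitely many spheres contribute to
\eqref{eq:tile} near the origin. For $d\geq3$ and $s>0$ we have
$\hat\sigma_s(\xi)=O(1/\abs\xi)$, so each $\sigma_s*E$ has a square-integrable
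gradient. The integral in lemma~\ref{lem:boundary} is then $O(\abs t^2)$, which
is impossible. In dimension one $\hat\sigma_s$ does not decay, and indeed
$[0,1)$ is a Steinhaus set for $\Z$.

For an unbounded set this argument shows only that the fine details of $E$ near
the origin are produced by remote parts of $E$. Roughly, details of frequency
$N$ require mass at distance about $N$. The moment bounds of \cite{KW} also come
from playing the boundary of $E$ against its tail. We add an inequality in the
opposite direction. By \eqref{eq:tile} the function $K'*E$ vanishes on $E$. Thus
the spheres of radii $\abs p$ about a point of $E$ at distance $R$ must miss the
part of $E$ near the origin. They cannot miss its blurred version, and so mass
at distance $R$ requires details of frequency \emph{much greater} than $R$. The
two requirements together force the tail of $E$ to decay so fast that the
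argument for bounded sets applies again.

\section{Notation}
From now on $d\geq3$. We write $X\lesssim Y$ if $X\leq CY$, where $C$ may depend
on $d$, on $P$ and on fixed cutoff functions. In section~\ref{sec:zoomable} it
may also depend on $E$. The open unit ball is $B$, and
$A_R=\{x:R\leq\abs x<2R\}$. We put $e(t)=e^{2\pi it}$, $\jb\xi=1+\abs\xi$, and
\[
\hat g(\xi)=\int g(z)e(-z\cdot\xi)\,dz,\qquad
\norm g_{H^s}^2=\int\abs{\hat g(\xi)}^2\jb\xi^{2s}\,d\xi .
\]
Multiplication by a function in $C_c^\infty$ is bounded on each $H^s$. We use
the standard expansion \cite[Theorem~1.2.1]{Sogge}
\begin{equation}\label{eq:sphere}
\hat\sigma_s(\xi)=(s\abs\xi)^{-(d-1)/2}\sum_\pm\gamma_\pm(s\abs\xi)\,
e(\pm s\abs\xi)\qquad(s\abs\xi\geq1),
\end{equation}
in which $\abs{\gamma_\pm^{(j)}(t)}\leq C_jt^{-j}$ for all $j\geq0$ and
$t\geq1$.

\section{Zoomable sets}\label{sec:zoomable}
In this section we isolate the two estimates on which theorem~\ref{thm:main}
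rests, and deduce the theorem from them. Let $N\geq1$. We say that
$g\in C_c^\infty(B)$ is a \emph{detail of frequency $N$ and size $\epsilon$} if
$\norm g_{H^s}\leq\epsilon N^s$ for all $-d\leq s\leq2$.

\begin{definition}\label{def:zoom}
A locally finite set $P$ containing $0$ is \emph{zoomable} if there are
$\alpha>0$ and $R_0\in\{2,4,8,\dotsc\}$ such that the signed measure
$\nu=K-\alpha\,dz$ has the following property. For every $R\geq R_0$ and every
detail $g$ of frequency $N$ and size $\epsilon$,
\begin{align}
\norm{\nu*g}_{L^\infty(A_R)}&\lesssim\epsilon\bigl((N/R)^{1/2}+N/R\bigr),
\tag{I}\label{eq:I}\\
\norm{\nu*g}_{L^2(A_R)}&\lesssim\epsilon\,(R/N)^{1/2}
\qquad\text{if }N\geq R.\tag{II}\label{eq:II}
\end{align}
\end{definition}

By \eqref{eq:I} the spheres of radius about $R$ are evenly spread at scales much
coarser than $1/R$. By \eqref{eq:II} they hardly notice details much finer than
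$1/R$. The next lemma is proved in section~\ref{sec:zoom}, which does not use
the results of this section.

\begin{zoomlemma}
Every periodic set in $\R^d$ that contains $0$ is zoomable.
\end{zoomlemma}

\begin{theorem}\label{thm:abstract}
A zoomable set has no Steinhaus set of finite measure.
\end{theorem}

These two statements imply theorem~\ref{thm:main}. Indeed, if $P$ is a finite
union of translates of $\Gamma$, then integrating \eqref{eq:steinhaus} over
$x\in\R^d/\rho\Gamma$ for a typical $\rho$ shows that $\abs E$ is finite.

To prove theorem~\ref{thm:abstract} we need two lemmas, one for each of the
inequalities described in section~\ref{sec:idea}. Suppose that $E$ is a
Steinhaus set of finite measure for a zoomable set $P$. By \eqref{eq:tile} its
measure is positive. We may assume that $E$ is Borel and satisfies
\eqref{eq:origin}. Fix $\varphi\in C_c^\infty(B)$ with $0\leq\varphi\leq1$ and
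$\varphi(z)=1$ for $\abs z\leq1/2$.

For the rest of the section $N$ and $R$ range over $1,2,4,\dotsc$. Take smooth
real radial functions $\chi_N$ with $\sum_N\chi_N^2=1$, such that $\jb\xi$ is
comparable to $N$ on the support of $\chi_N$. Let $\Delta_N$ be the Fourier
multiplier with symbol $\chi_N$. Set
\[
\epsilon_N=\norm{\Delta_N(\varphi E)}_2,\qquad
g_N=\varphi\,\Delta_N^2(\varphi E),\qquad
a_R=\abs{E\cap A_R}^{1/2}.
\]
Then $g_N$ is a detail of frequency $N$ and size $O(\epsilon_N)$. Moreover,
\[
\int Eg_N=\epsilon_N^2,\qquad
\sum_Ng_N=\varphi^2E\ \text{ in }L^2,\qquad
\sum_N\epsilon_N^2<\infty .
\]

\begin{lemma}\label{lem:tiling}
For every power of two $R_*\geq R_0$ we have
\[
\epsilon_N\leq\frac{C(R_*)}{N}
+C\sum_{R\geq R_*}a_R\min\Bigl(\frac RN,\frac NR\Bigr)^{1/2},
\]
where $C$ does not depend on $R_*$.
\end{lemma}
\begin{proof}
Multiply \eqref{eq:tile} by $g_N$ and integrate. Since $K'*E\leq1$, Fubini's
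theorem applies, and
\[
\epsilon_N^2=\int g_N-\int_EK'*g_N .
\]
As $g_N$ is supported in $B$, we have
$\abs{\int g_N}\lesssim\norm{g_N}_{H^{-1}}\lesssim\epsilon_N/N$. On the ball
$\abs x<R_*$ only finitely many spheres contribute to $K'*g_N$. By
\eqref{eq:sphere} convolution with each of them maps $H^{-1}$ to $L^2$. So this
ball contributes at most $C(R_*)\epsilon_N/N$.

Outside the ball, $K'*g_N=\nu*g_N+\alpha\int g_N$. The constant term contributes
$O(\epsilon_N/N)$ because $\abs E<\infty$. If $R\leq N$, then \eqref{eq:II} and
the Cauchy--Schwarz inequality give
\[
\int_{E\cap A_R}\abs{\nu*g_N}\lesssim a_R\epsilon_N(R/N)^{1/2}.
\]
If $R>N$, then \eqref{eq:I} bounds the same integral by
$O\bigl(a_R^2\epsilon_N(N/R)^{1/2}\bigr)$, and $a_R^2\lesssim a_R$. We sum over
$R$ and cancel $\epsilon_N$.
\end{proof}

\begin{lemma}\label{lem:avoid}
There is $c_1>0$ with the following property. If $M\geq R\geq R_0$ and
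\begin{equation}\label{eq:cutoff}
\sum_{N\leq M}\epsilon_N\bigl((N/R)^{1/2}+N/R\bigr)\leq c_1,
\end{equation}
then $a_R\lesssim\sum_{N>M}\epsilon_N(R/N)^{1/2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:tile} we have $0\leq K'*(\varphi^2E)\leq K'*E=0$ almost everywhere
on $E$. Put $c_2=\alpha\int\varphi^2E$, which is positive by \eqref{eq:origin}.
Since $\varphi$ vanishes on $A_R$,
\[
\sum_N\nu*g_N=\nu*(\varphi^2E)=-c_2
\qquad\text{almost everywhere on }E\cap A_R .
\]
The series converges in $L^2(A_R)$, since only the restriction of $\nu$ to a
bounded set is involved. If $c_1$ is small enough, then by \eqref{eq:I} the
terms with $N\leq M$ add up to at most $c_2/2$ in absolute value. Therefore
\[
\frac{c_2}2\,a_R\leq\sum_{N>M}\norm{\nu*g_N}_{L^2(A_R)},
\]
and the lemma follows from \eqref{eq:II}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:abstract}]
We first show that
\begin{equation}\label{eq:power}
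\epsilon_N\lesssim N^{-2/5}.
\end{equation}
For $T\geq1$ put $W(R)=\min(R,T)^{2/5}$ and $X=\sup_{R\geq R_0}W(R)a_R$. The
truncation makes $X$ finite, and none of the constants below depends on $T$.
Since $W(N)/W(R)\leq\max(1,N/R)^{2/5}$ and $2/5<1/2$, lemma~\ref{lem:tiling}
with $R_*=R_0$ gives
\begin{equation}\label{eq:weighted}
W(N)\epsilon_N\lesssim1+X .
\end{equation}
Let $L\geq1$. Because $\epsilon_N\to0$, the left side of \eqref{eq:cutoff} with
$M=LR$ tends to $0$ as $R\to\infty$. So \eqref{eq:cutoff} holds for all
$R\geq R_1(L)$. For these $R$, lemma~\ref{lem:avoid}, the monotonicity of $W$
and \eqref{eq:weighted} give
\[
W(R)a_R\lesssim\sum_{N>LR}W(N)\epsilon_N(R/N)^{1/2}\lesssim L^{-1/2}(1+X).
\]
Fix $L$ so large that this bound is at most $(1+X)/2$. Then
\[
X\leq\max\bigl(\abs E^{1/2}R_1^{2/5},\,(1+X)/2\bigr),
\]
so $X$ is bounded independently of $T$. Letting $T\to\infty$ in
\eqref{eq:weighted} we obtain \eqref{eq:power}.

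Now we can afford $M=R^{3/2}$. By \eqref{eq:power} the left side of
\eqref{eq:cutoff} is then
\[
O(M^{1/10}R^{-1/2}+M^{3/5}R^{-1})=O(R^{-1/10}).
\]
For large $R$ lemma~\ref{lem:avoid} gives
$a_R\lesssim R^{1/2}M^{-9/10}=R^{-17/20}$. In particular,
$\sum_RR^{1/2}a_R<\infty$. By lemma~\ref{lem:tiling},
\[
\limsup_{N\to\infty}N^{1/2}\epsilon_N\leq C\sum_{R\geq R_*}R^{1/2}a_R
\]
for every $R_*$, and hence $\epsilon_N^2=o(1/N)$. For $\abs t<1/4$ Plancherel's
theorem applied to $\varphi E$ now yields
\[
\int_{B_0}\abs{E(z+t)-E(z)}^2\,dz
\lesssim\sum_N\min(1,N\abs t)^2\epsilon_N^2=o(\abs t).
\]
This contradicts lemma~\ref{lem:boundary}.
\end{proof}

\section{Zooming-out lemma}\label{sec:zoom}
Let $P$ be a finite union of distinct translates of a lattice $\Gamma$, and let
$\alpha$ be the number of points of $P$ per unit volume. Let $\Gamma^*$ be the
dual lattice. Choose $0<c\leq1$ so that all non-zero vectors of $\Gamma$ and of
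$\Gamma^*$ have length at least $c$. We take $R_0=128$ and fix $R\geq R_0$.

Define a signed measure $\eta$ on $[0,\infty)$ by
\[
\int F\,d\eta=\sum_{p\in P}F(\abs p)-\alpha\int_{\R^d}F(\abs z)\,dz ,
\]
so that $\nu=\int\sigma_s\,d\eta(s)$. For real $\beta$ put $y=R^{-2}$,
$\tau=\beta+iy$, and
\[
\theta(\beta)=\sum_{p\in P}e^{\pi i\tau\abs p^2},\qquad
D(\beta)=\int e^{\pi i\tau s^2}\,d\eta(s)=\theta(\beta)-\alpha(-i\tau)^{-d/2}.
\]
We shall bound $D$, then exponential sums over spherical shells of unit width,
and finally $\nu*g$. The first two lemmas follow G\"otze \cite{Gotze}. The
passage from a quadratic exponential sum to a lattice in $\R^{2d}$ goes back to
Davenport \cite{Davenport}.

\begin{lemma}\label{lem:weyl}
Let $\ell(\beta)$ be the length of a shortest non-zero vector of the lattice
\[
\Lambda_\beta=\bigl\{\bigl(n/R,\,R(k-\beta n)\bigr):
n\in\Gamma,\ k\in\Gamma^*\bigr\}\subset\R^{2d}.
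\]
Then $\abs{\theta(\beta)}\lesssim R^{d/2}\bigl(1+\ell(\beta)^{-d/2}\bigr)$.
\end{lemma}
\begin{proof}
It suffices to treat a single translate $P=p_0+\Gamma$. Writing a pair of its
points as $v\pm n/2$, we have
\[
\abs{\theta(\beta)}^2=\sum_{n\in\Gamma}e^{-\pi y\abs n^2/2}
\sum_{v\in p_0+n/2+\Gamma}e^{-2\pi y\abs v^2}e(\beta n\cdot v).
\]
Poisson summation in $v$ gives
\[
\abs{\theta(\beta)}^2\lesssim y^{-d/2}\sum_{n\in\Gamma}\sum_{k\in\Gamma^*}
e^{-\frac\pi2(y\abs n^2+\abs{k-\beta n}^2/y)}
=R^d\sum_{v\in\Lambda_\beta}e^{-\pi\abs v^2/2}.
\]
On two vectors of $\Lambda_\beta$ the standard symplectic form of $\R^{2d}$
takes the value $n\cdot k'-k\cdot n'$, which is an integer. Hence it vanishes
when both vectors have length less than $1$. All such vectors therefore lie in
an isotropic subspace, whose dimension is at most $d$. They are
$\ell(\beta)$-separated, so there are $O(1+\ell(\beta)^{-d})$ of them. Taking
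differences, we get the same bound for the number of points of $\Lambda_\beta$
in any cube of diameter $1/2$. We tile $\R^{2d}$ by such cubes and sum the
Gaussian.
\end{proof}

For $q>c/2$ and $\lambda\geq1$ with $\lambda q\leq cR/4$, let
$\Omega(q,\lambda)$ be the set of those $\beta$ for which there are
$n\in\Gamma$ and $k\in\Gamma^*\setminus\{0\}$ with
\[
q\leq\abs n<2q,\qquad\abs{k-\beta n}\leq\lambda q/R^2 .
\]
These sets play the role of major arcs. For every lattice they are as sparse as
neighborhoods of fractions with denominators about $q$.

\begin{lemma}\label{lem:spacing}
Every $\beta\in\Omega(q,\lambda)$ satisfies $\abs\beta\geq c/(4q)$. For every
interval $I$,
\[
\abs{\Omega(q,\lambda)\cap I}\lesssim\lambda R^{-2}(1+q^2\abs I).
\]
\end{lemma}
\begin{proof}
The first claim holds because $2q\abs\beta\geq\abs k-\lambda q/R^2\geq3c/4$. For
the second we may assume that $\abs I\leq1/(16q^2)$. Cover $\R^d\setminus\{0\}$
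by $O(1)$ cones, in each of which any two vectors make an angle of at most
$\pi/3$. Suppose that $\beta,\beta'\in I$ are witnessed by $(n,k)$ and
$(n',k')$, with $n$ and $n'$ in the same cone. Consider the integer
\[
k\cdot n'-k'\cdot n=(\beta-\beta')\,n\cdot n'
+\bigl[(k-\beta n)\cdot n'-(k'-\beta'n')\cdot n\bigr].
\]
In absolute value the first term on the right is at most $1/4$, and the bracket
is at most $4\lambda q^2/R^2\leq1/4$. So the integer is zero. Since
$n\cdot n'\geq q^2/2$, we get $\abs{\beta-\beta'}\leq8\lambda/R^2$. Thus each
cone accounts for a subset of $I$ of measure at most $8\lambda/R^2$.
\end{proof}

For $j\in\Z$ let $I_j=[j/R,(j+1)/R)$ and
$D_j=\int_{I_j}\abs{D(\beta)}\,d\beta$. The next two lemmas involve an exponent
$\kappa$. We allow $\kappa=2$ for all $d\geq3$, and also $\kappa=1$ if
$d\geq5$. The case $\kappa=1$ is needed only in section~\ref{sec:appl}.

\begin{lemma}\label{lem:blocks}
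For every $J\geq1$ we have
$\sum_{\abs j\leq J}D_j^\kappa\lesssim R^{\kappa(d-2)}J/R$.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{eq:majorant}
\abs{D(\beta)}\lesssim R^{d/2}
+\sum_{q,\lambda}R^d(\lambda q)^{-d/2}\,\mathbf 1_{\Omega(q,\lambda)}(\beta),
\end{equation}
where $q$ and $\lambda$ run over the integer powers of $2$ with $q>c/2$,
$\lambda\geq1$ and $\lambda q\leq cR/4$.

If $\abs\beta\leq1/R$, then $v=y/\abs\tau^2\geq1/2$, and Poisson summation gives
\[
\abs{D(\beta)}\lesssim\abs\tau^{-d/2}\sum_{k\in\Gamma^*\setminus\{0\}}
e^{-\pi v\abs k^2}
=R^{d/2}v^{d/4}\sum_{k\in\Gamma^*\setminus\{0\}}e^{-\pi v\abs k^2}
\lesssim R^{d/2}.
\]
Let $\abs\beta>1/R$. Then $\abs\tau^{-d/2}\leq R^{d/2}$, so by
lemma~\ref{lem:weyl} we may assume that $\ell=\ell(\beta)<c/8$. Let $(n,k)$ give
a shortest vector of $\Lambda_\beta$. Both $n$ and $k$ are non-zero, for
otherwise $R\abs{k-\beta n}\geq c$. Choose powers of two with $q\leq\abs n<2q$
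and $\lambda q/2<R\ell\leq\lambda q$. They are in the stated range, since
$\abs n\leq R\ell<cR/8$. Moreover
$\abs{k-\beta n}\leq\ell/R\leq\lambda q/R^2$, so $\beta\in\Omega(q,\lambda)$.
Lemma~\ref{lem:weyl} gives $\abs{\theta(\beta)}\lesssim R^d(\lambda q)^{-d/2}$,
and the claim is proved.

The first term of \eqref{eq:majorant} contributes $O(JR^{\kappa(d/2-1)})$ to the
sum in the lemma. This is acceptable because $\kappa(d/2-1)\geq1$. For the other
terms put $m_j=\abs{\Omega(q,\lambda)\cap I_j}$. By the first part of
lemma~\ref{lem:spacing}, all $m_j$ with $\abs j\leq J$ vanish unless
$J/R\gtrsim1/q$, and in that case $q^2J/R\gtrsim1$. So the second part gives
\[
\sum_{\abs j\leq J}m_j\lesssim\lambda R^{-2}q^2J/R,\qquad
\max_jm_j\lesssim\lambda R^{-2}(1+q^2/R).
\]
For $\kappa=1$ the term $(q,\lambda)$ thus contributes at most a constant times
\[
R^{d-2}(J/R)\,\lambda^{1-d/2}q^{2-d/2},
\]
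which is summable when $d\geq5$. For $\kappa=2$ we have
\begin{align*}
R^d(\lambda q)^{-d/2}\Bigl(\sum_{\abs j\leq J}m_j^2\Bigr)^{1/2}
&\lesssim R^{d-2}(J/R)^{1/2}(\lambda q)^{1-d/2}(1+q^2/R)^{1/2}\\
&\lesssim R^{d-2}(J/R)^{1/2}\lambda^{-1/2}(1/q+q/R)^{1/2}.
\end{align*}
The sum of $\lambda^{-1/2}(1/q+q/R)^{1/2}$ over our range is $O(1)$, so the
triangle inequality in $\ell^2$ finishes the proof.
\end{proof}

Define
\[
S(r,u)=\sup_w\Bigl\lvert\int w(s-r)e(us)\,d\eta(s)\Bigr\rvert,
\]
where $w$ runs over the smooth complex functions supported in $[-2,2]$ with
$\norm w_{C^2}\leq1$. The function $S$ is lower semicontinuous, and is even in
$u$ because $\eta$ is real.

\begin{lemma}\label{lem:shell}
For $R/2\leq r\leq4R$ and $N\geq1$ we have
\begin{equation}\label{eq:Su}
\int_{-N}^NS(r,u)^\kappa\,du
\lesssim R^{\kappa(d-1)}\frac NR\Bigl(1+\frac NR\Bigr).
\end{equation}
For every real $u$ we have
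\begin{equation}\label{eq:Sr}
\int_{R/2}^{4R}S(r,u)^\kappa\,dr
\lesssim R^{\kappa(d-1)}\Bigl(1+\frac{\abs u}R\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Fix $r$, $u$ and $w$, and put $b=1+\abs u/R$. Define
$H\in C_c^\infty(0,\infty)$ by $H(s^2/2)=w(s-r)e(us)e^{\pi ys^2}$ for $s>0$.
Fourier inversion gives
\[
\int w(s-r)e(us)\,d\eta(s)=\int\hat H(\beta)D(\beta)\,d\beta .
\]
After the substitution $s=r+v$,
\[
\abs{\hat H(\beta)}=\Bigl\lvert\int_{-2}^2(r+v)w(v)e^{\pi y(r+v)^2}\,
e\bigl((u-\beta r)v-\beta v^2/2\bigr)\,dv\Bigr\rvert .
\]
The amplitude has $C^2$ norm $O(R)$. Put $Z=\abs{u-\beta r}$. If
$Z\geq4(1+\abs\beta)$, then the first derivative of the phase is at least $Z/2$
in absolute value, and the second is at most $Z/4$. Two integrations by parts
give $\abs{\hat H(\beta)}\lesssim RZ^{-2}$. In this case also $b\lesssim Z$,
since $\abs u\leq Z+4R\abs\beta$. If $Z<4(1+\abs\beta)$, then $1+\abs\beta$ is
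comparable to $b$, because $r\geq64$. Van der Corput's second derivative test
(or the trivial bound, when $\abs\beta\leq1$) gives
$\abs{\hat H(\beta)}\lesssim Rb^{-1/2}$. In both cases
\[
\abs{\hat H(\beta)}\lesssim Rb^{-1/2}(1+Z/b)^{-2}.
\]
On $I_j$ we have $\beta r=jr/R+O(1)$. Hence
\[
S(r,u)\lesssim Rb^{-1/2}\sum_jD_j\omega_j,\qquad\text{where }
\omega_j=\Bigl(1+\frac{\abs{u-jr/R}}b\Bigr)^{-2}.
\]
Since $\sum_j\omega_j\lesssim b$ and $\kappa\leq2$, H\"older's inequality gives
\begin{equation}\label{eq:Spoint}
S(r,u)^\kappa\lesssim R^\kappa\sum_jD_j^\kappa\omega_j .
\end{equation}
Summing lemma~\ref{lem:blocks} over dyadic ranges, we also have
\begin{equation}\label{eq:tails}
\sum_jD_j^\kappa(1+\abs j/J)^{-2}\lesssim R^{\kappa(d-2)}J/R\qquad(J\geq1).
\end{equation}
It remains to integrate $\omega_j$.

For $\abs u\leq N$ we have $b\leq b_N:=1+N/R\leq2N$, so
$\int_{-N}^N\omega_j\,du\lesssim b_N$. If $\abs j>4N$, then
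$\abs{u-jr/R}\geq\abs j/4$, and the integral is $O(Nb_N^2/j^2)$. So it is always
$O\bigl(b_N(1+\abs j/N)^{-2}\bigr)$. Together with \eqref{eq:Spoint} and
\eqref{eq:tails} this gives \eqref{eq:Su}.

Now fix $u$ and put $U=1+\abs u\geq b$. If $\abs j<U/16$, then
$\omega_j\lesssim(b/U)^2$. If $\abs j>4U$, then $\omega_j\lesssim(b/j)^2$. For
the remaining $j$ a change of variable gives
$\int\omega_j\,dr\lesssim bR/\abs j$. In all three cases
\[
\int_{R/2}^{4R}\omega_j\,dr\lesssim\frac{bR}U(1+\abs j/U)^{-2},
\]
and \eqref{eq:Sr} follows from \eqref{eq:Spoint} and \eqref{eq:tails} with
$J=U$.
\end{proof}

We record two consequences of the definition of $S$. First, let $G$ be smooth
and supported in $[-1,1]$. Multiplying its Fourier inversion formula by a fixed
cutoff equal to $1$ on $[-1,1]$, we get
\begin{equation}\label{eq:test}
\Bigl\lvert\int G(s-r)\,d\eta(s)\Bigr\rvert
\lesssim\int\abs{\hat G(u)}S(r,u)\,du .
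\end{equation}
Second, fix a smooth $w_0\geq0$ supported in $[-1,1]$ with integral $1$. For an
interval $I\subset[R/2,4R]$ put
\[
h_I(s)=\int_Iw_0(s-r)\,dr,\qquad d\nu_I(z)=h_I(\abs z)\,d\nu(z).
\]
The total variation of $\nu_I$ is $O(R^d)$. If $\abs\xi=U+v$ with $U\geq4$ and
$\abs v\leq2$, then by \eqref{eq:sphere}
\begin{equation}\label{eq:mult}
\hat\nu_I(\xi)=(RU)^{-(d-1)/2}\sum_\pm\int_Ie(\pm vr)Y^\pm_r(v)\,dr .
\end{equation}
Here $Y_r^\pm(v)=\int w^\pm_{r,v}(s-r)e(\pm Us)\,d\eta(s)$ and
\[
w^\pm_{r,v}(t)=w_0(t)e(\pm vt)\Bigl(\frac{RU}{(r+t)(U+v)}\Bigr)^{(d-1)/2}
\gamma_\pm\bigl((r+t)(U+v)\bigr).
\]
The derivatives of $w^\pm_{r,v}(t)$ of order at most two in each of $t$ and $v$
are bounded uniformly in $r$, $R$ and $U$. Therefore
\begin{equation}\label{eq:Y}
\abs{\partial_v^iY_r^\pm(v)}\lesssim S(r,U)\qquad(i=0,1,2).
\end{equation}

\begin{proof}[Proof of the zooming-out lemma]
Let $g$ be a detail of frequency $N$ and size $\epsilon$.

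\textbf{Estimate \eqref{eq:I}: }Let $x\in A_R$ and $r=\abs x$. Then
$\nu*g(x)=\int G(s-r)\,d\eta(s)$, where $G(v)=\sigma_{r+v}*g(x)$ is supported in
$[-1,1]$. The ball $B$ covers a fraction $O(R^{1-d})$ of each of the spheres
involved. So Cauchy--Schwarz and polar coordinates about $x$ give
\[
\norm G_2^2\lesssim R^{1-d}\int_{-1}^1\sigma_{r+v}*\abs g^2(x)\,dv
\lesssim R^{2-2d}\epsilon^2 .
\]
Since $\abs{G''(v)}\leq\sigma_{r+v}*\abs{\nabla^2g}(x)$, the same argument gives
$\norm{G''}_2\lesssim R^{1-d}\epsilon N^2$. By \eqref{eq:test}, Cauchy--Schwarz
and \eqref{eq:Su} with $\kappa=2$, applied on dyadic ranges,
\[
\abs{\nu*g(x)}^2\lesssim R^{2-2d}\epsilon^2\int S(r,u)^2(1+\abs u/N)^{-4}\,du
\lesssim\epsilon^2\frac NR\Bigl(1+\frac NR\Bigr).
\]

\textbf{Estimate \eqref{eq:II}: }Take $I=[R-2,2R+2]$, so that $\nu*g=\nu_I*g$ on
$A_R$. Let $\zeta\geq0$ be a smooth function supported in $(-2,2)$ and equal to
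$1$ on $[-1,1]$. Let $U\geq4$. We expand the square below and, when
$\abs{r-r'}>1$, integrate by parts twice in $v$. By \eqref{eq:Y},
\[
\int\zeta(v)\Bigl\lvert\int_Ie(\pm vr)Y_r^\pm(v)\,dr\Bigr\rvert^2dv
\lesssim\iint_{I\times I}\frac{S(r,U)S(r',U)}{(1+\abs{r-r'})^2}\,dr\,dr'
\lesssim\int_IS(r,U)^2\,dr .
\]
A sphere meets a unit ball in a set of area $O(1)$. Thus \eqref{eq:mult} and
\eqref{eq:Sr} show that for $\abs{\xi_0}=U$
\[
\int_{\xi_0+B}\abs{\hat\nu_I}^2\lesssim(RU)^{1-d}R^{2d-2}(1+U/R)
=(R/U)^{d-1}+(R/U)^{d-2}.
\]
For $\abs{\xi_0}<4$ we use the trivial bound $\abs{\hat\nu_I}\lesssim R^d$. As
$d\geq3$, we obtain for every $\xi_0$
\begin{equation}\label{eq:local}
\int_{\xi_0+B}\abs{\hat\nu_I}^2\lesssim m(\xi_0),\qquad\text{where }
m(\xi)=R/\jb\xi+(R/\jb\xi)^{2d}.
\end{equation}

Choose $\phi\in C_c^\infty(\R^d)$ equal to $1$ on $B$. Then
$\hat g=\hat g*\hat\phi$, and so
$\abs{\hat g}^2\lesssim\abs{\hat g}^2*\abs{\hat\phi}$. The function $\hat\phi$
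decays rapidly, while $m(\xi)\leq m(\xi')\jb{\xi-\xi'}^{2d}$. Hence
\eqref{eq:local} gives
\[
\norm{\nu_I*g}_2^2\lesssim\int\abs{\hat g}^2m
=R\norm g_{H^{-1/2}}^2+R^{2d}\norm g_{H^{-d}}^2
\leq\epsilon^2\bigl(R/N+(R/N)^{2d}\bigr).
\]
For $N\geq R$ this is \eqref{eq:II}.
\end{proof}

This completes the proof of theorem~\ref{thm:main}.

\section{Applications in dimension five and higher}\label{sec:appl}
In this section $d\geq5$ and $P=\Gamma$ is a lattice of covolume $1$, so that
$\alpha=1$. Now lemma~\ref{lem:shell} is available with $\kappa=1$, and we can
zoom out without confining $g$ to a ball. For $\Gamma=\Z^d$, inequalities of the
following kind between a function and its periodizations were obtained by
Kovrizhkin \cite{Kov}.

\begin{lemma}\label{lem:coercive}
There is $C_1=C_1(\Gamma)$ such that every bounded real measurable function $g$
of compact support satisfies
\[
\int g\,(\nu*g)\geq\tfrac12\norm g_2^2-C_1\norm g_1^2 .
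\]
\end{lemma}
\begin{proof}
For each power of two $R\geq R_0$ let $\nu_R=\nu_{[R,2R]}$. Define $\nu_1$ by
\[
\nu=\delta_0+\nu_1+\sum_{R\geq R_0}\nu_R .
\]
Then $\nu_1$ is a finite combination of measures $\sigma_s$ with $s>0$, plus a
smooth function of compact support. Below, $R$ runs over $1$ and the powers of
two from $R_0$ on. Only finitely many $R$ contribute to $\int g\,(\nu*g)$, and
we keep only these. We claim that
\begin{equation}\label{eq:supmult}
\abs{\hat\nu_R(\xi)}\lesssim R/\abs\xi+(R/\abs\xi)^d .
\end{equation}
For $R=1$ this follows from \eqref{eq:sphere}, and for $\abs\xi<4$ it follows
from the trivial bound. Otherwise \eqref{eq:mult} with $v=0$, \eqref{eq:Y} and
\eqref{eq:Sr} with $\kappa=1$ give the bound
$(R/\abs\xi)^{(d-1)/2}(1+\abs\xi/R)$, which suffices since $d\geq5$.

Choose a real $\psi\in C_c^\infty(B)$ with integral $1$ whose moments of orders
$1,\dotsc,d$ vanish. Then $\abs{1-\hat\psi(\xi)}\lesssim\min(1,\abs\xi^{d+1})$.
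Put $\psi_N(z)=N^d\psi(Nz)$, and for a large constant $L$ split
\[
\nu_R=(\nu_R-\nu_R*\psi_{LR})+\nu_R*\psi_{LR}.
\]
With $t_R=\abs\xi/R$, the bound \eqref{eq:supmult} gives
\[
\sum_R\abs{\hat\nu_R(\xi)}\,\bigl\lvert1-\hat\psi\bigl(\xi/(LR)\bigr)\bigr\rvert
\lesssim\sum_R(t_R^{-1}+t_R^{-d})\min\bigl(1,(t_R/L)^{d+1}\bigr)
\lesssim\frac1L .
\]
Fix $L$ so that the left side is at most $1/2$. By Plancherel's theorem the
first parts of the splitting contribute at most $\frac12\norm g_2^2$ in absolute
value, whereas $\delta_0$ contributes $\norm g_2^2$.

It remains to show that $\sum_R\abs{\nu_R*\psi_{LR}}$ is bounded. The term $R=1$
is clearly bounded. For $R\geq R_0$ the term is supported where
$R-2\leq\abs x\leq2R+2$, and these regions overlap boundedly. Let $N=LR$ and
$r=\abs x$. Then $\nu_R*\psi_N(x)=\int G(s-r)\,d\eta(s)$, where
\[
G(v)=h_{[R,2R]}(r+v)\,\sigma_{r+v}*\psi_N(x).
\]
The function $G$ is supported where $\abs v\leq1/N$, and
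$\abs{G^{(i)}}\lesssim N^{d+i}(NR)^{1-d}$ for $i\leq3$. Therefore
$\abs{\hat G(u)}\lesssim R^{1-d}(1+\abs u/N)^{-3}$. By \eqref{eq:test} and
\eqref{eq:Su} with $\kappa=1$ we conclude that
$\abs{\nu_R*\psi_N(x)}\lesssim L^2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:variance}]
For a real integrable $g$ let $V(g)$ be the variance of the sum of $g$ over a
random copy of $\Gamma$. The mean of this sum is $\int g$. By monotone
convergence $V(E\cap jB)\to V(E)$ as $j\to\infty$, so we may assume that $E$ is
bounded. For bounded $g$ of compact support, unfolding the square gives
\[
V(g)=\int g\,(K*g)-\Bigl(\int g\Bigr)^2=\int g\,(\nu*g).
\]

Take $g(z)=E(z+t)-E(z)$. Since $V^{1/2}$ is a translation-invariant seminorm,
$V(g)\leq4V(E)$. The quantity $X=\norm g_1=\norm g_2^2$ is continuous in $t$,
vanishes at $t=0$, and equals $2\abs E$ for large $t$. Choose $t$ so that
$X=\min\bigl(\abs E,1/(4C_1)\bigr)$. Lemma~\ref{lem:coercive} then gives
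$4V(E)\geq X/2-C_1X^2\geq X/4$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:gap}]
We may assume that $0<\abs E<\infty$. If $E$ has no such pair of points, then
every copy of $\Gamma$ contains at most one point of $E$. So $\abs E\leq1$, and
the variance equals $\abs E(1-\abs E)$. Theorem~\ref{thm:variance} gives
$1-\abs E\geq c(\Gamma)$.
\end{proof}

\section{Concluding remarks}
In dimension three our estimates have nothing to spare. The term $R^{d/2}$ in
\eqref{eq:majorant} is exactly as large as lemma~\ref{lem:blocks} permits, and
the proof of \eqref{eq:power} would not tolerate a factor of $\log R$ in
\eqref{eq:I} or \eqref{eq:II}. For $d=2$ that term is too large, and this paper
proves nothing about the plane.

We do not know whether theorem~\ref{thm:variance} holds for all lattices in
dimensions three and four. In these dimensions our proof uses the excluded
distances through lemma~\ref{lem:avoid}. It therefore does not rule out a set
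that meets almost every copy of a lattice in exactly two points. We conjecture
that theorem~\ref{thm:variance} is true for every $d\geq3$. It would also be
interesting to know whether $c(\Gamma)$ can be chosen to depend on the dimension
alone.

\end{document}
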